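\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title{Higher Rank Wilson Loops in ${\cal N}=2^*$\\ at Finite Separation and Finite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute circular Wilson loops of the $U(N)$ ${\cal N}=2^*$ theory in representations with $O(N^2)$ boxes, whose Young diagram consists of any finite number of rectangular blocks. The hypermultiplet mass and the separations between the groups of eigenvalues are arbitrary. We show that at large but finite 't Hooft coupling $\lambda$ the localization integral has a $1/N$ expansion to all orders. We obtain its planar term through order $\lambda^{-5/2}$ and its one-loop term through order $\lambda^0$, exactly in the mass and with controlled errors. The planar $\zeta(3)$ and $\zeta(5)$ corrections are sums of residues at the branch points of a hyperelliptic curve. For a rectangular diagram the answer is expressed through elliptic functions. Its limit of wide separation completes and corrects the formula of Liu, Pando Zayas and Zhou.
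\end{abstract}

\section{Introduction}

The holographic description of a supersymmetric Wilson loop depends on the size of its representation. The fundamental loop is a string \cite{Mal}, loops with $O(N)$ boxes are D3 or D5 branes \cite{branes,HK}, and loops with $O(N^2)$ boxes are smooth bubbling geometries \cite{DEG}. Localization \cite{Pestun} reduces all of them to one matrix integral. It does so also for the massive deformation ${\cal N}=2^*$, where it yields predictions for a non-conformal duality.

Much is known about this integral. In ${\cal N}=4$ SYM the loops with $O(N^2)$ boxes were treated at leading order in $N$ and $\lambda$ by Okuda \cite{Okuda} and by Okuda and Trancanelli \cite{OT}, who found their spectral curve. The $1/N$ corrections for a single row or column are studied in \cite{oneN,CMZ}. In ${\cal N}=2^*$, the vacuum at strong coupling is a rescaled semicircle \cite{BRZ}, with boundary layers that were solved by the Wiener--Hopf method in \cite{CGZ}. Loops with one row or column were computed in \cite{CZ}. The closest work to ours is that of Liu, Pando Zayas and Zhou \cite{LPZ}, who evaluated rectangular loops in ${\cal N}=2^*$ by assuming two widely separated groups of eigenvalues and neglecting the interaction between them. Their final formula does not depend on the mass.

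In this paper we remove these approximations and allow any number of blocks. The Young diagram $\cR$ has $n_a=\nu_aN$ rows of length $k_a$, where $a=0,\dots,g$, $k_0<\dots<k_g$, $\nu_a>0$ and $\sum\nu_a=1$. A rectangle has $g=1$ and $k_0=0$. With $M$ the mass in units of the radius of $S^4$, let
\begin{equation}
b=1+M^2,\qquad \eps=\frac1{\sqrt{b\lambda}},\qquad \kappa_a=\frac{k_a\sqrt\lambda}{4N\sqrt b}.
\end{equation}
Fix any $M$, $\nu_a$ and $\kappa_a$. We show that for all sufficiently large $\lambda$
\begin{equation}\label{main}
\log\langle W_\cR\rangle=N^2F_0-\frac g{12}\log N+F_1+O(1/N),
\end{equation}
where the remainder has an asymptotic expansion to all orders in $1/N$. As $\lambda\to\infty$,
\begin{align}
F_0&=b\Big[\Phi-4\zeta(3)M^2(A_1-2)\,\eps^3+4\zeta(5)M^2(2-M^2)\big(A_2-\tfrac34\big)\eps^5\Big]+O(\lambda^{-3}),\label{F0}\\
F_1&=-\frac{M^2\sqrt\lambda}{12\sqrt b}\,(L-2)+\Phi_1+g\,B(M)+o(1).\label{F1}
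\end{align}
The quantities $\Phi$, $A_1$, $A_2$, $L$ and $\Phi_1$ depend only on $(\nu_a,\kappa_a)$. They are given in (\ref{data}) and (\ref{Phi1}) in terms of the curve of \cite{OT}, and $B(M)$ is given in (\ref{B}). The curve itself, and hence the leading term at $M=0$, is not new. To our knowledge the mass dependence, the corrections and the existence of the expansion are new for these loops. As in \cite{LPZ} we omit instantons, so our statements concern the integral (\ref{model}).

Section \ref{s:model} sets up the matrix model and establishes a positivity property of its kernel. Section \ref{s:saddle} finds the saddle point and derives (\ref{F0}). Section \ref{s:rect} specializes to rectangles and makes contact with the symmetric and antisymmetric loops. In section \ref{s:oneloop} we derive (\ref{main}) and (\ref{F1}), and we conclude in section \ref{s:concl}. Two appendices show that eigenvalues do not stray from the cuts and that the exact saddle point is regular.

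\section{Wilson loops in ${\cal N}=2^*$ theory}\label{s:model}

\subsection{The matrix model}

The loop on a great circle of $S^4$ is the average of the character $\chi_\cR$ \cite{Pestun},
\begin{equation}\label{model}
\langle W_\cR\rangle=\frac1Z\int d^Nm\;\chi_\cR(e^m)\,e^{-\frac{2N}\lambda\sum m_i^2}\prod_{i<j}\frac{m_{ij}^2\,H^2(m_{ij}/2\pi)}{H(m_{ij}/2\pi+M)H(m_{ij}/2\pi-M)},
\end{equation}
where $m_{ij}=m_i-m_j$ and $H(u)=\prod_{n\ge1}(1+u^2/n^2)^ne^{-u^2/n}$. We send $N\to\infty$ first and then $\lambda\to\infty$, through values for which $n_a$ and $k_a$ are integers. Positive constants $C,c$ may depend on $M,\nu_a,\kappa_a$, and in $e^{-cN}$ also on $\lambda$.

Inserting $\log(1+u^2/n^2)=2\int_0^\infty e^{-nt}(1-\cos ut)\,dt/t$ and summing over $n$, the logarithm of the pair factor becomes, up to a constant,
\begin{equation}
\log m^2+2\int_0^\infty\frac{d\omega}\omega(1-\cos\omega m)\,q(\omega),\qquad q(\omega)=\frac{\sin^2\pi M\omega}{\sinh^2\pi\omega}.
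\end{equation}
Let $p_\eps(x)$ be the function with Fourier transform $q(\eps\omega)$. It has integral $M^2$, is analytic for $|\im x|<2\pi\eps$, and decays exponentially on the scale $\eps$. In the variables $x_i=\eps m_i$ the measure is proportional to
\begin{equation}\label{weight}
\exp\Big[-2bN\sum_ix_i^2+2b\sum_{i<j}\ell_\eps(x_i-x_j)\Big],\qquad \ell_\eps=\frac1b\big(\log|x|+p_\eps*\log|x|\big).
\end{equation}
Note that $\ell_\eps(x)=\log\eps+\ell_1(x/\eps)$, and that $\ell_1(x)=\log|x|+O(x^{-2})$ at large $x$.

\subsection{Factorization and positivity}

The kernel has the Wiener--Hopf factorization of \cite{CGZ}:
\begin{equation}
1+q(\omega)=b\,G(i\omega)G(-i\omega),\qquad G(s)=\frac{\Gamma(1+s)^2}{\Gamma(1+s+iMs)\,\Gamma(1+s-iMs)}.
\end{equation}
We write $F(\partial)$ for convolution with the kernel whose Laplace transform is $F(s)$. Then $\ell_\eps=G(\eps\partial)G(-\eps\partial)\log|x|$. At small $s$ we have $\log G=\sum_{j\ge2}G_js^j$, with
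\begin{equation}\label{Gj}
G_2=\zeta(2)M^2,\qquad G_3=-2\zeta(3)M^2,\qquad G_5=-2\zeta(5)M^2(2-M^2).
\end{equation}
Binet's integral for $\log\Gamma$, with the contour rotated in the two complex factors, gives
\begin{gather}
-\log G(s)=\tfrac12\log b-\Delta s+\int_0^\infty\frac{dt}t\,\vartheta(t)e^{-st},\label{binet}\\
\Delta=2M\arctan M-\log b,\qquad \vartheta(t)=\re\coth\frac{t}{2(1+iM)}-\coth\frac t2 .
\end{gather}
The function $\vartheta(t)/t$ decays exponentially and tends to $-M^2/6b$ as $t\to0$. Exponentiating (\ref{binet}) shows that the kernel of $G(\partial)^{\mp1}$ is $b^{\pm1/2}\delta(x\mp\Delta)$ plus a bounded, exponentially decaying function supported on $x>\pm\Delta$.

These kernels need not be positive, but their primitives are. First, for $\re w>0$ every term of $\coth w=\sum_{n\in\mathbb Z}(w-i\pi n)^{-1}$ has positive real part. Hence $1+\vartheta(t)\ge1+2/t-\coth(t/2)>0$. Since
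\begin{equation}
-\partial_s\log\frac{e^{\Delta s}}{sG(s)}=\int_0^\infty(1+\vartheta(t))\,e^{-st}dt,
\end{equation}
the function $e^{\Delta s}/(sG)$ is completely monotone. Second, Cauchy's beta integral and the duplication formula give
\begin{equation}
\frac{G(s)}s=\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s+\frac12)}\int_{-\pi/2}^{\pi/2}\big(e^{M\theta}\cos\theta\big)^{2s}d\theta .
\end{equation}
The prefactor is the Laplace transform of $(1-e^{-t})^{-1/2}/\pi$, and the maximum of $(e^{M\theta}\cos\theta)^2$ is $e^\Delta$. So $1/(sG)$ and $G/s$ are Laplace transforms of positive measures, whose supports start at $\Delta$ and $-\Delta$ respectively. Convolving these measures with $f'$ gives, for continuous $f$ and every $M$:
\begin{itemize}
\item[(P1)] If $f=0$ for $x\le0$ and $f$ increases strictly on $(0,x_0)$, then $G(\partial)^{-1}f$ vanishes for $x\le\Delta$ and is positive on $(\Delta,\Delta+x_0)$.
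\item[(P2)] If $f=0$ for $x\ge0$ and $f$ decreases strictly for $x<0$, then $G(-\partial)f$ vanishes for $x\ge\Delta$ and is positive for $x<\Delta$.
\end{itemize}

\section{Saddle point: general properties}\label{s:saddle}

\subsection{The limiting curve}

The highest weight of $\cR$ exerts a constant force on each group of $n_a$ eigenvalues. We therefore consider positive measures $\rho_a$ of mass $\nu_a$, with sum $\rho$, and the energy
\begin{equation}
E_\eps[\rho]=\sum_a\int V_a\,d\rho_a-\iint\ell_\eps(x-x')\,d\rho(x)\,d\rho(x'),\qquad V_a=2x^2-4\kappa_ax .
\end{equation}
Let $E$ be the same functional with $\ell_\eps$ replaced by $\log|x|$. It has a minimizer $\bar\rho$ by the usual arguments of potential theory \cite{ST}. We need the shape of $\bar\rho$ without making an ansatz.

Put $U=\log|x|*\bar\rho$. There are constants $c_a$ such that
\begin{equation}
\varphi_a=V_a-2U-c_a\ge0,\qquad \varphi_a=0\ \text{ on }\operatorname{supp}\bar\rho_a .
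\end{equation}
Thus $\bar\rho$ is the equilibrium measure of the continuous field $V=\min_a(V_a-c_a)$. In particular $U$ is continuous and these conditions hold everywhere \cite{ST}. The field equals $V_a-c_a$ on consecutive intervals, separated by concave corners.

A corner $t$ cannot lie in the support. If it did, we would have $2U\le V$ with equality at $t$, and Poisson's formula would give $U(t+ih)\le U(t)-ch\log(1/h)+O(h)$. This contradicts $U(t+ih)\ge U(t)$. Moreover, $\varphi_a$ is strictly convex in any gap of the support, so it cannot vanish at both ends of a gap. Each $\bar\rho_a$ therefore fills a single interval $\Sigma_a=[e_a^-,e_a^+]$, and these intervals are disjoint and ordered by $a$. The total measure is unique by convexity, and it determines the $\bar\rho_a$.

Now define
\begin{equation}
y(z)=2z-w(z),\qquad w(z)=\int\frac{\bar\rho(x)\,dx}{z-x},\qquad \Pi(z)=\prod_a(z-e_a^-)(z-e_a^+).
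\end{equation}
On the upper side of $\Sigma_a$ we have $y=2\kappa_a+i\pi\bar\rho$. So $y'$ is imaginary on the cuts and real on the gaps, and $y'\sqrt\Pi$ is a polynomial of degree $g+1$. The density has a maximum inside each cut, which accounts for all the zeros:
\begin{equation}\label{curve}
y'(z)=\frac{2\prod_a(z-z_a)}{\sqrt{\Pi(z)}},\qquad e_a^-<z_a<e_a^+ .
\end{equation}
This is the curve of \cite{OT}. Near each edge $e$ the density is monotone and behaves as $\gamma_e|x-e|^{1/2}$ with $\gamma_e>0$. Since $\varphi_a'=2(\re y-2\kappa_a)$ and $y'>0$ on the gaps, $\varphi_a$ decreases strictly to the left of $\Sigma_a$ and increases strictly to its right.

The data that enter (\ref{F0}) and (\ref{F1}) are
\begin{equation}\label{data}
\Phi=\tfrac34+\log2-E[\bar\rho],\qquad A_j=\sum_a\Res_{z=e_a^+}\big(y^{(j)}(z)\big)^2,\qquad L=\sum_a(e_a^+-e_a^-).
\end{equation}
The squares of $y'$ and $y''$ are rational functions, so the residues make sense. The vacuum has $y=2\sqrt{z^2-1}$, and hence $\Phi=0$, $A_1=2$, $A_2=3/4$ and $L=2$.

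\subsection{The character}

Order the eigenvalues, and assign the lowest $n_0$ to block $0$, the next $n_1$ to block $1$, and so on. The parabolic Verma module with highest weight $\cR$ has the character
\begin{equation}\label{verma}
\chi^V=\exp\Big[\sum_ak_a\sum_{i\in a}m_i+\sum_{a<a'}\sum_{i\in a,\,j\in a'}\psi(m_{ij})\Big],\qquad \psi(m)=-\log(1-e^{-|m|}).
\end{equation}
The irreducible module is its quotient by $g$ submodules, one for each boundary between blocks. Each of these is a quotient of the parabolic Verma module with the reflected highest weight \cite[\S2.6, \S9.4]{Hum}. The reflection moves $d_a=k_a-k_{a-1}+1$ boxes from the last row of block $a$ to the first row of block $a-1$. Therefore
\begin{equation}\label{charbound}
0\le1-\frac{\chi_\cR}{\chi^V}\le\sum_{a=1}^gh_{d_a}\big(\{e^{-m_i}\}_{i\in a}\big)\,h_{d_a}\big(\{e^{m_j}\}_{j\in a-1}\big),
\end{equation}
where $h_d$ is the complete symmetric polynomial.

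Choose disjoint compact intervals $I_a$ containing $\Sigma_a$ in their interiors, with union $I$. Suppose that each block lies in its interval. The polynomial $h_d$ has at most $[e(1+N/d)]^d$ terms, and $d_a\ge c\eps N$. So the $a$-th term of (\ref{charbound}) is at most $(C\eps^{-2}e^{-c/\eps})^{d_a}$, which is $O(e^{-cN})$ for small $\eps$.

Let $Z^V(\mathbb R)$ be $N!/\prod n_a!$ times the integral over $\mathbb R^N$ of (\ref{weight}) times (\ref{verma}), with fixed block labels. Let $Z^V(I)$ be the same integral with block $a$ restricted to $I_a$. With $Z$ now the integral of (\ref{weight}), we have shown
\begin{equation}
(1-O(e^{-cN}))\,Z^V(I)\le Z\langle W_\cR\rangle\le Z^V(\mathbb R).
\end{equation}
Appendix \ref{a:out} shows that $Z^V(\mathbb R)/Z^V(I)=1+O(e^{-cN})$. Hence
\begin{equation}\label{reduction}
Z\langle W_\cR\rangle=Z^V(I)\,\big(1+O(e^{-cN})\big).
\end{equation}
The right-hand side is a matrix model with fixed filling fractions and an analytic two-body potential. Its action is $bN^2\cE$, where
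\begin{equation}
\cE=E_\eps-\frac Xb,\qquad X[\rho]=\sum_{a<a'}\iint\psi\Big(\frac{x-x'}\eps\Big)d\rho_a(x)\,d\rho_{a'}(x').
\end{equation}
The partition function $Z$ is the special case $g=0$, $\kappa_0=0$.

\subsection{Approximate solution and error estimate}

For a signed measure $\sigma$ on $I$ of total mass zero, define
\begin{equation}\label{DK}
D[\sigma]=\int_0^\infty\frac{d\omega}\omega|\hat\sigma(\omega)|^2,\qquad
\cK[\sigma]=\int_0^\infty\frac{d\omega}\omega\,q(\eps\omega)|\hat\sigma(\omega)|^2-X[\sigma].
\end{equation}
The quadratic part of $\cE$ is $(D+\cK)/b$. By Cauchy--Schwarz in Fourier space, $|\int f\,d\sigma|\le C\|f\|_{C^1}D[\sigma]^{1/2}$. In the same way $|X[\sigma]|\le Ce^{-c/\eps}D[\sigma]$, since the kernel of $X$ is exponentially small together with its derivatives. As $q\ge0$, we get $D+\cK\ge D/2$. So $\cE$ is strictly convex and has a unique minimizer $\rho_*$.

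To approximate $\rho_*$, split $\bar\rho=\rho_L+\rho_R$ by a smooth partition of unity, with $\rho_L=0$ near the right edges and $\rho_R=0$ near the left edges. Set
\begin{equation}\label{trial}
\tilde\rho=G(\eps\partial)^{-1}\rho_L+G(-\eps\partial)^{-1}\rho_R .
\end{equation}
Here the two kernels are cut off at a small fixed distance and renormalized to unit integral. This changes them by $O(e^{-c/\eps})$ in total variation, an error that we will not display. The mass of each block is exactly $\nu_a$. The density (\ref{trial}) is supported on the intervals $[e_a^-+\eps\Delta,\,e_a^+-\eps\Delta]$ and is positive inside them. This follows from (P1) near the edges, and from uniform convergence to $\bar\rho$ elsewhere.

With $U_{L,R}=\log|x|*\rho_{L,R}$, its potential is
\begin{equation}\label{pot}
\ell_\eps*\tilde\rho=G(-\eps\partial)U_L+G(\eps\partial)U_R=G(-\eps\partial)U+\big[G(\eps\partial)-G(-\eps\partial)\big]U_R .
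\end{equation}
Away from the right edges $U_R$ is smooth. Since $G(s)-G(-s)=O(s^3)$, the last term is $O(\eps^3)$ there. In the first term we substitute $2U=V_a-c_a-\varphi_a$ and use $G(-\eps\partial)V_a=V_a+4G_2\eps^2$. The mirror argument applies away from the left edges. Let $\varphi_a^-$ and $\varphi_a^+$ be the parts of $\varphi_a$ to the left and right of $\Sigma_a$. On $I_a$ we then find
\begin{equation}\label{EL}
\frac{\delta\cE}{\delta\rho_a}[\tilde\rho]=\text{const}+\tilde\varphi_a+r,\qquad
\tilde\varphi_a=G(-\eps\partial)\varphi_a^-+G(\eps\partial)\varphi_a^+,\qquad \|r\|_{C^1}=O(\eps^3).
\end{equation}
By (P2), $\tilde\varphi_a$ is non-negative and vanishes on the support of $\tilde\rho_a$.

For any admissible $\rho=\tilde\rho+\sigma$ it follows that
\begin{equation}
\cE[\rho]-\cE[\tilde\rho]=\sum_a\int\tilde\varphi_a\,d\rho_a+\int r\,d\sigma+\frac{D[\sigma]+\cK[\sigma]}b\ \ge\ \frac{D[\sigma]}{2b}-C\eps^3D[\sigma]^{1/2}.
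\end{equation}
For $\rho=\rho_*$ the left-hand side is non-positive. Therefore
\begin{equation}\label{close}
D[\rho_*-\tilde\rho]=O(\eps^6),\qquad \cE[\rho_*]=\cE[\tilde\rho]+O(\eps^6).
\end{equation}

\subsection{The planar term}

It remains to evaluate $\cE[\tilde\rho]$. Because $V_a$ is quadratic, the potential energy differs from that of $\bar\rho$ by $-4G_2\eps^2$. In the interaction energy, (\ref{trial}) and (\ref{pot}) show that the factors of $G$ cancel in the $LL$ and $RR$ terms. The two mixed terms are equal, so
\begin{equation}
\int\tilde\rho\,(\ell_\eps*\tilde\rho)=\int\bar\rho\,U+2\int\rho_L\Big[\frac{G(\eps\partial)}{G(-\eps\partial)}-1\Big]U_R .
\end{equation}
Now $U_R$ is smooth near the support of $\rho_L$, and $G(s)/G(-s)=1+2G_3s^3+2G_5s^5+O(s^6)$. Hence
\begin{equation}\label{Eexp}
\cE[\rho_*]=E[\bar\rho]-4G_2\eps^2-4G_3J_1\eps^3-4G_5J_2\eps^5+O(\eps^6),\qquad J_j=\int\rho_L\,U_R^{(2j+1)} .
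\end{equation}

The integrals $J_j$ localize at the edges. Let $f$ and $h$ be the boundary values from above of the $j$-th derivatives of the resolvents of $\rho_L$ and $\rho_R$. Then $y^{(j)}=2\delta_{j1}-f-h$. Consider the distribution
\begin{equation}
\mathcal B=\im(f^2-4\delta_{j1}f)+2\re h\,\im f .
\end{equation}
Away from the left edges it equals $-2\im f\,\re y^{(j)}$. This vanishes, because $\re y^{(j)}=0$ inside the cuts, while $\im f=0$ outside the cuts and near the right edges. Near the left edges $h$ is real and smooth, so $\mathcal B=\im\,(y^{(j)})^2$. The function $(y^{(j)})^2$ is real and rational, with no residue at infinity. Thus
\begin{equation}
\int\mathcal B=-\pi\sum_a\Res_{z=e_a^-}\big(y^{(j)}\big)^2=\pi A_j .
\end{equation}
The first term of $\mathcal B$ integrates to zero, as one sees by closing the contour above. In the second, $\im f=-\pi\rho_L^{(j)}$ and $\re h=U_R^{(j+1)}$. Integrating by parts gives
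\begin{equation}
J_1=\tfrac12A_1,\qquad J_2=-\tfrac12A_2 .
\end{equation}
The coefficient $F_0$ is $b$ times the vacuum value of (\ref{Eexp}) minus its value for $\cR$. The $\eps^2$ term cancels, and (\ref{Gj}) gives (\ref{F0}).

The vacuum provides a check. There (\ref{Eexp}) says that $N^{-2}\log Z$ contains
\begin{equation}
-\frac{8\zeta(3)M^2}{(1+M^2)^{1/2}\lambda^{3/2}}+\frac{3\zeta(5)M^2(2-M^2)}{(1+M^2)^{3/2}\lambda^{5/2}} .
\end{equation}
At $M=0$ the second mass derivatives of the two coefficients are $-16\zeta(3)$ and $12\zeta(5)$, and the fourth derivatives are $96\zeta(3)$ and $-288\zeta(5)$. These are the values known from integrated correlators \cite{BCPW,CP}. The full mass dependence of the $\lambda^{-3/2}$ term in the vacuum was recently extracted numerically in \cite{sugra}.

\section{Rectangular, symmetric and antisymmetric representations}\label{s:rect}

\subsection{Rectangular Wilson loop}

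For $n$ rows and $k$ columns we write $\nu=n/N$ and $\kappa=\kappa_1$. The curve is elliptic \cite{OT}, and the following parametrization is convenient. Map the complement of the two cuts to the cylinder $0<\re u<T$, $u\sim u+2\pi i$, with $\Sigma_0$ at $\re u=0$ and with $z=\infty$ at the real point $u=\alpha$. Put $\beta=T-\alpha$ and
\begin{equation}
P(u)=\frac12+\sum_{j\ge1}\frac{\sinh j(T-u)}{\sinh jT},\qquad 0<\re u<2T .
\end{equation}
This is the logarithmic derivative of a theta function. It continues to an odd function with a simple pole at $0$, and $P(u+2T)=P(u)+1$.

On the two boundaries $z$ is real, while $\re y$ equals $0$ and $2\kappa$. At $u=\alpha$, $z$ has a simple pole and $y-2z$ vanishes. These conditions fix
\begin{equation}\label{param}
z=\kappa\big[2P(2\alpha)+P(u-\alpha)-P(u+\alpha)\big],\qquad y=2\kappa\big[P(u-\alpha)+P(u+\alpha)\big].
\end{equation}
On $u=T+i\theta$, for example,
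\begin{equation}
z=2\kappa P(2\alpha)+2\kappa\sum_j\frac{\sinh j\alpha}{\sinh jT}\cos j\theta,\qquad
y=2\kappa-4i\kappa\sum_j\frac{\cosh j\alpha}{\sinh jT}\sin j\theta .
\end{equation}
Integrating $\pi^{-1}\im y\,dz$ over each cut gives the equations for $\alpha$ and $\beta$:
\begin{equation}\label{masses}
\nu=2\kappa^2\sum_{j\ge1}\frac{j\sinh2j\alpha}{\sinh^2jT},\qquad 1-\nu=2\kappa^2\sum_{j\ge1}\frac{j\sinh2j\beta}{\sinh^2jT}.
\end{equation}
Any positive solution yields a curve of the form (\ref{curve}), and hence the minimizer. So the solution is unique.

Varying $\nu$ moves charge from $\Sigma_0$ to $\Sigma_1$ while keeping the change of $U$ constant on each cut. Thus $\partial_\nu U=-\re u+\text{const}$. Since $\partial_\nu\Phi=c_0-c_1$, we get $\partial_\nu^2\Phi=-2T$. At $\nu=0$ and $\nu=1$ there is a single semicircle, with $\Phi=0$ and $\Phi=2\kappa^2$. Therefore
\begin{equation}\label{Phirect}
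\Phi=2\kappa^2\nu+2\int_0^1\big[\min(\nu,s)-\nu s\big]\,T(s,\kappa)\,ds ,
\end{equation}
where $T(s,\kappa)$ solves (\ref{masses}) with $\nu=s$. At an edge, $\Res\,(y')^2=(\partial_uy)^2/(2\partial_u^2z)$, which gives
\begin{equation}
A_1=4\kappa\Big[\frac{P'(\beta)^2}{P''(\beta)}-\frac{P'(\alpha+i\pi)^2}{P''(\alpha+i\pi)}\Big],\qquad
L=4\kappa\sum_{j\ {\rm odd}}\frac{\sinh j\alpha+\sinh j\beta}{\sinh jT}.
\end{equation}
The coefficient $A_2$ follows in the same way from (\ref{data}) and (\ref{param}).

\subsection{Wide separation}

At large $\kappa$, (\ref{masses}) gives $T=\log\big(4\kappa^2/\sqrt{\nu(1-\nu)}\big)+1/(4\kappa^2)+O(\kappa^{-4})$. Then
\begin{equation}\label{wide}
\Phi=2\kappa^2\nu+\nu(1-\nu)\Big[\log4\kappa^2+\frac32+\frac1{4\kappa^2}\Big]+\frac{\nu^2\log\nu+(1-\nu)^2\log(1-\nu)}2+O(\kappa^{-4}).
\end{equation}
The first term contributes $k^2n\lambda/8N$ to $\log\langle W_\cR\rangle$, which is the leading result of \cite{LPZ}. The rest is multiplied by $(1+M^2)N^2$. At $M=0$ its non-decaying part exceeds the coefficient $a_0$ of \cite{LPZ} by $2\nu(1-\nu)\log(k\lambda/4N)$. This is the Vandermonde repulsion between the two groups. Its force becomes small at wide separation, but its energy does not.

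\subsection{Symmetric and antisymmetric limits}

As $\nu\to0$, the derivative $\partial_\nu\Phi$ is the energy gained by moving one eigenvalue out of the semicircle, to $x=\sqrt{1+\kappa^2}$. As $\kappa\to0$, the derivative $\partial_\kappa\Phi$ is four times the first moment of the top fraction $\nu$ of the semicircle. Thus
\begin{align}
\Phi&\simeq2\nu\big(\kappa\sqrt{1+\kappa^2}+\sinh^{-1}\kappa\big),&&\nu\to0,\\
\Phi&\simeq\frac{8\kappa}{3\pi}\sin^3\theta,\qquad \theta-\sin\theta\cos\theta=\pi\nu,&&\kappa\to0 .
\end{align}
Multiplied by $bN^2$, these are $n$ times the logarithm of the symmetric loop and $k$ times that of the antisymmetric loop \cite{HK,CZ}. Our error estimates are not uniform in these two limits, so the comparison concerns $\Phi$ only.

\section{One loop corrections}\label{s:oneloop}

\subsection{The $1/N$ expansion}

We use a theorem of Borot, Guionnet and Kozlowski \cite[\S\S5--7]{BGK}, together with \cite[Theorem 1.4]{BG}. Consider eigenvalues with the squared Vandermonde measure, fixed numbers $n_a$ on $g+1$ disjoint compact intervals, and an $N$-independent two-body potential analytic near these intervals. Assume that:
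\begin{itemize}
\item the action is strictly convex;
\item its minimizer has one cut inside each interval, with a density that is positive in the interior and vanishes as a square root at the edges;
\item the effective potential is strictly larger off each cut than on it.
\end{itemize}
Then the correlators and the free energy have expansions to all orders in $1/N$. The logarithm of the integral divided by $\prod n_a!$ is
\begin{equation}\label{BGK}
-N^2\,(\text{minimal action})+N\log2\pi-\frac{g+1}{12}\log N+f_1+O(1/N).
\end{equation}

Convexity was shown below (\ref{DK}). The other two hypotheses are proved in appendix \ref{a:reg}, which also gives the edges and edge coefficients of $\rho_*$:
\begin{equation}\label{edges}
e^\pm_{a*}=e_a^\pm\mp\eps\Delta+o(\eps),\qquad \gamma_{e*}=\sqrt b\,\gamma_e+o(1).
\end{equation}
We apply (\ref{BGK}) to $Z^V(I)$ and to $Z$. The terms linear in $N$ cancel, as do the constant self-interactions. With (\ref{reduction}) this establishes (\ref{main}).

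To compute $f_1$, expand the smooth part of the interaction around $\rho_*$. The linear term defines a one-matrix model with the same saddle point. The remainder is the factor $e^{-\cK[\sigma]}$, where $\sigma=\sum_i\delta_{x_i}-N\rho_*$. Following \cite{BGK}, we replace $\cK$ by $t\cK$. All the hypotheses hold for $0\le t\le1$. In the expansion of the correlators, the mean of $\sigma$ is $O(1/N)$ because the Vandermonde exponent is $2$. Its limiting covariance is that of the Gaussian weight $e^{-D-t\cK}$, on distributions supported on the cuts with zero mass on each cut. Integrating $\langle\cK\rangle_t$ over $t$ gives
\begin{equation}\label{f1split}
f_1=f_1^{\rm mm}-\tfrac12\log\det(1+D^{-1}\cK).
\end{equation}

The first term is the genus-one free energy of a one-matrix model at fixed filling fractions \cite{Ake,Che}. Let $\mathcal A_{aj}=\pi^{-1}\int_{\Sigma_a}x^{j-1}|\Pi|^{-1/2}dx$ for $a,j=1,\dots,g$. In our notation the formula reads
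\begin{equation}\label{chekhov}
f_1^{\rm mm}=(g+1)\Big(\zeta'(-1)+\frac{\log2}4\Big)-\frac1{24}\log\Big[|\det\mathcal A|^{12}\prod_e\pi\gamma_e\prod_{e<e'}|e-e'|^3\Big],
\end{equation}
evaluated on the data of $\rho_*$. Its derivation from the loop equations uses only analyticity near the cuts. The additive constant is fixed by the limit of widely separated Gaussian cuts, where (\ref{chekhov}) must reduce to $\sum_a[\zeta'(-1)-\frac1{12}\log\nu_a]$. By (\ref{edges}), we may evaluate (\ref{chekhov}) on $\bar\rho$ at the cost of adding $-\frac{g+1}{24}\log b+o(1)$.

\subsection{The fluctuation determinant}

The determinant in (\ref{f1split}) factorizes over the cuts as $\eps\to0$. To see this, rescale each cut to a fixed interval. Let $D_0$ and $\cK_0$ be the parts of $D$ and $\cK$ that are diagonal in the cuts, and let $O$ and $O_\eps$ be the off-diagonal parts of $D$ and $D+\cK$. Then
\begin{equation}
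\det(1+D^{-1}\cK)=\det(1+D_0^{-1}\cK_0)\;\frac{\det\big(1+(D_0+\cK_0)^{-1}O_\eps\big)}{\det(1+D_0^{-1}O)} .
\end{equation}
The kernel of $O_\eps-bO$ tends to zero with all its derivatives, and hence in trace norm. Also $q(\eps\omega)\to M^2$ pointwise, with $0\le q\le M^2$. So $(D_0+\cK_0)^{-1}$ stays bounded and converges strongly to $(bD_0)^{-1}$. The ratio therefore tends to $1$.

On a cut of length $2\eps\tau$ we expand $\sigma$ in the Chebyshev modes $T_j(x)/\sqrt{1-x^2}$, $j\ge1$. These diagonalize $D_0$, and their Fourier transforms are Bessel functions. Odd and even modes decouple. In each sector $D_0^{-1}\cK_0$ is equivalent to the matrix
\begin{equation}
2\sqrt{jj'}\int_0^\infty\frac{d\omega}\omega\,J_j(\tau\omega)J_{j'}(\tau\omega)\,q(\omega).
\end{equation}
This is the truncated Bessel operator with symbol $q$, of order $\mu=0$ for odd modes and $\mu=1$ for even modes. Such operators are familiar from superconformal ${\cal N}=2$ theories \cite{BKT}.

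Let $\Lambda=\log(1+q)$ and $\hat\Lambda(t)=\pi^{-1}\int_0^\infty\Lambda(\omega)\cos\omega t\,d\omega$. For a smooth, rapidly decaying $\Lambda$, the theorem of Basor and Ehrhardt \cite{BE} gives, as $\tau\to\infty$,
\begin{equation}
\log\det=\tau\hat\Lambda(0)-\frac\mu2\Lambda(0)+\frac12\int_0^\infty t\,\hat\Lambda(t)^2dt+o(1).
\end{equation}
By (\ref{binet}), $\hat\Lambda(t)=-\vartheta(t)/t$. In particular $\hat\Lambda(0)=M^2/6b$, while $\Lambda(0)=\log b$. By (\ref{edges}), $2\tau=(e_a^+-e_a^-)/\eps-2\Delta+o(1)$.

We now add the two sectors, sum over the cuts, include (\ref{chekhov}) and subtract the vacuum. The result is (\ref{F1}), with
\begin{align}
B(M)&=\frac{M^2\Delta}{6b}+\frac5{24}\log b-\frac12\int_0^\infty\frac{dt}t\,\vartheta(t)^2,\label{B}\\
\Phi_1&=g\,\zeta'(-1)+\frac{g+1}4\log2-\frac1{24}\log\Big[|\det\mathcal A|^{12}\prod_e\pi\gamma_e\prod_{e<e'}|e-e'|^3\Big],\label{Phi1}
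\end{align}
where all the data now refer to the curve (\ref{curve}).

\subsection{One-loop correction for the rectangular representation}

For a rectangle, the holomorphic differential is $dz/\sqrt\Pi=\pm du/\kappa$, so $\mathcal A=1/\kappa$. The discriminant formula for an elliptic curve gives $\prod_{e<e'}|e-e'|=16\kappa^6\eta(iT/\pi)^{12}$, with $\eta$ the Dedekind function. Using $(\pi\gamma_e)^2=4\,|\Res_e(y')^2|$, we obtain
\begin{equation}
\Phi_1=\zeta'(-1)-\frac14\log\kappa-\frac32\log\eta\Big(\frac{iT}\pi\Big)-\frac1{48}\sum_{u}\log\frac{16\kappa P'(u)^2}{|P''(u)|},
\end{equation}
where $u$ runs over $\alpha$, $\beta$, $\alpha+i\pi$ and $\beta+i\pi$. At wide separation,
\begin{equation}\label{wide1}
\Phi_1\to\zeta'(-1)-\tfrac1{12}\log\nu(1-\nu),\qquad L\to2\sqrt\nu+2\sqrt{1-\nu}.
\end{equation}

The formula of \cite{LPZ} has a term linear in $N$, and its coefficient of $\log N$ is $5/12$. We find no linear term, and the coefficient $-1/12$. The extra terms come from the saddle point evaluation of an auxiliary unitary integral, whose inaccuracy was noticed in \cite{LPZ} for a single row.

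There is an independent check at $M=0$. For $k\to\infty$ at fixed $N$, the two groups become Gaussian ensembles a distance $k\lambda/4N$ apart. With $G_B$ the Barnes function,
\begin{equation}
\langle W_\cR\rangle\simeq e^{k^2n\lambda/8N}\Big(\frac{k^2\lambda}{4N}\Big)^{n(N-n)}\frac{G_B(n+1)\,G_B(N-n+1)}{G_B(N+1)} .
\end{equation}
The large-$N$ expansion of this expression reproduces the non-decaying terms of (\ref{wide}), the term $-\frac1{12}\log N$, and the limit of $\Phi_1$ in (\ref{wide1}).

\section{Conclusions}\label{s:concl}

We have computed ${\cal N}=2^*$ Wilson loops with $O(N^2)$ boxes for any finite number of blocks, at finite separation and finite mass. At leading order the mass only rescales the ${\cal N}=4$ answer. The $\lambda^{-3/2}$ and $\lambda^{-5/2}$ corrections come entirely from the branch points, and each is a polynomial in $M^2$ times a power of $1+M^2$ times a function of the curve. At one loop the mass produces a term of order $\sqrt\lambda$ that measures the total length of the cuts. The positivity properties (P1) and (P2) are what make the analysis valid for every mass.

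Several questions remain open. Our estimates are not uniform when a cut shrinks, when a gap closes, or when $M\to\infty$, and we have not included instantons. We have also not constructed the dual bubbling solutions at finite mass. Equation (\ref{F0}) predicts their on-shell action and its $\alpha'^3$ and $\alpha'^5$ corrections. The locality of $A_1$ and $A_2$ suggests that those corrections localize on the gravity side as well.

\appendix

\section{Absence of stray eigenvalues}\label{a:out}

Consider the probability measure defined by the integrand of $Z^V(\mathbb R)$. We show that for small $\eps$, with probability $1-O(e^{-cN})$, each block lies in its interval $I_a$.

The function $2b\ell_1+\psi$ is bounded above on compact sets and equals $2b\log|x|+O(x^{-2})$ at infinity. By scaling, for any $\delta>0$ and all sufficiently small $\eps$,
\begin{equation}\label{dom}
2b\,\ell_\eps(x)\le2b\,\ell_\eps(x)+\psi(x/\eps)\le2b\log(|x|+\delta).
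\end{equation}

Let $\mu=(\mu_a)$ be the empirical measures of the blocks, with mass $1/N$ for each eigenvalue. Let $\mathcal O$ be an open neighborhood of $\bar\rho$ in the Wasserstein-1 distance, and let $E^\delta$ be the energy with kernel $\log(|x|+\delta)$. For $\delta\le1$ these functionals are lower semicontinuous and obey $E^\delta\ge\int x^2d\mu-C$, so their sublevel sets are compact. They increase to $E$ as $\delta\to0$. Hence $\inf_{\mathcal O^c}E^\delta>E[\bar\rho]$ for small $\delta$.

By (\ref{dom}), the configurations with $\mu\notin\mathcal O$ contribute at most $\exp[-bN^2\inf_{\mathcal O^c}E^\delta+O(N)]$ to $Z^V(\mathbb R)$. On the other hand, Jensen's inequality with independent eigenvalues of densities $\bar\rho_a/\nu_a$ gives
\begin{equation}
Z^V(\mathbb R)\ge\exp\big[-bN^2E_\eps[\bar\rho]-O(N)\big],
\end{equation}
and $E_\eps[\bar\rho]\to E[\bar\rho]$. So for small $\eps$ the event $\mu\notin\mathcal O$ has probability $O(e^{-cN^2})$.

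Next take one eigenvalue $x$ of block $a$ and condition on the others. Fix $\theta>0$ smaller than a quarter of the infimum of $\varphi_a$ outside $I_a$. Choose $\delta$, then $\mathcal O$, then $\eps$ sufficiently small, and suppose $\mu\in\mathcal O$. Since $\log(|x|+\delta)$ is Lipschitz, (\ref{dom}) bounds the unnormalized conditional density by
\begin{equation}
C\exp\big[-bN(\varphi_a(x)+c_a-\theta)\big].
\end{equation}
To bound its normalization from below, drop $\psi\ge0$ and apply Jensen's inequality with a smooth probability density $f$ supported in $\Sigma_a$. The functions $\ell_\eps*f$ are uniformly Lipschitz and converge uniformly to $\log|x|*f$. Since $\varphi_a=0$ on $\Sigma_a$, the normalization is at least
\begin{equation}
c\,(2+|x|)^{-C}\exp\big[-bN(c_a+\theta)\big],
\end{equation}
where the prefactor accounts for removing $x$ from $\mu$. The ratio of the two bounds, integrated over $x\notin I_a$, is $O(e^{-cN})$. Summing over the $N$ eigenvalues completes the argument.

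\section{Regularity of the exact saddle point}\label{a:reg}

Appendix \ref{a:out}, applied to smaller intervals, shows that $\rho_*$ is supported in the interior of $I$. For $\re z$ near $I_a$ and $0<\im z\le2\eps$, and for a measure $\rho$ with resolvent $w_\rho$, define
\begin{equation}
Y[\rho]=\frac b2V_a'(z)-w_\rho(z)-\int p_\eps(z-x)\re w_\rho(x+i0)\,dx-\frac12\partial_z\sum_{a'\ne a}\int\psi\Big(\frac{z-x}\eps\Big)d\rho_{a'}(x).
\end{equation}
On the real axis $\im Y=\pi\rho$, and $\re Y$ is $b/2$ times the derivative of the effective potential $\delta\cE/\delta\rho_a$.

The measure $\rho_{*a}$ is the equilibrium measure of an ordinary logarithmic gas, in a field that is analytic for $|\im z|\le2\eps$. By the planar loop equation \cite{DKM}, $Q=Y[\rho_*]^2$ extends analytically across the real axis and is real on it. The density is positive where $Q<0$, and the effective potential is strictly monotone where $Q>0$. It therefore suffices to show that $Q$ has exactly two zeros on $I_a$, both simple, and is positive at the ends of $I_a$.

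From (\ref{close}) and Cauchy--Schwarz in Fourier space,
\begin{equation}\label{Ydiff}
\big|Y[\rho_*]-Y[\tilde\rho]\big|\le\frac{C\eps^3}{\im z}.
\end{equation}
The resolvents of $\rho_L$ and $\rho_R$ are H\"older continuous with exponent $1/2$ in the closed upper half-plane, and all our kernels have width $\eps$. So for real $x$ and $|z-x|\le2\eps$,
\begin{equation}
Y[\tilde\rho](z)=\bar Y(x)+O(\sqrt\eps),\qquad \bar Y=\tfrac b2\varphi_a'+i\pi\bar\rho .
\end{equation}
The function $\bar Y^2$ is negative inside $\Sigma_a$ and positive outside. Its modulus is comparable to the distance $d$ from $x$ to the nearest edge.

These estimates, and reflection in the real axis, give
\begin{equation}
|Q(z)-\bar Y(x)^2|\le C(\sqrt{\eps d}+\eps)\,\frac{\eps^2}{|\im z|^2}\qquad\text{on }|z-x|=2\eps .
\end{equation}
Multiply by $((z-x)^2-4\eps^2)^2$, whose modulus on this circle is $16\eps^2|\im z|^2$. The maximum principle then yields
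\begin{equation}\label{Qbound}
|Q(z)-\bar Y(x)^2|\le C(\sqrt{\eps d}+\eps),\qquad |z-x|\le\eps .
\end{equation}
Thus $Q$ has the sign of $\bar Y^2$ whenever $d\ge C_0\eps$, for a suitable constant $C_0>\Delta$.

It remains to examine the edges. By symmetry it is enough to treat a left edge $e$. Put $z=e+\eps\xi$. By (\ref{Qbound}), the functions $Q/\eps$ form a normal family near $[-C_0,C_0]$. By (\ref{trial}) and (\ref{EL}), on the real axis
\begin{equation}
\eps^{-1/2}\,Y[\tilde\rho]\to Y_\infty=\pi\gamma_e\Big[\,i\,G(\partial)^{-1}\xi_+^{1/2}-b\,G(-\partial)(-\xi)_+^{1/2}\Big].
\end{equation}
By (\ref{Ydiff}), the boundary values of $\eps^{-1/2}Y[\rho_*]$ have the same limit in the sense of distributions.

Let $Q_\infty$ be any limit point of $Q/\eps$. For $\xi>\Delta$, (P1) shows that $\im Y_\infty>0$, and so $Q_\infty=Y_\infty^2<0$. For $\xi<\Delta$, (P2) shows that $Y_\infty$ is real and non-zero, and so $Q_\infty\ge Y_\infty^2>0$. The term $\sqrt b\,\delta(x-\Delta)$ in the kernel of $G(\partial)^{-1}$ gives
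\begin{equation}
Q_\infty(\xi)\simeq-\pi^2b\,\gamma_e^2\,(\xi-\Delta)\qquad(\xi\to\Delta).
\end{equation}
By Hurwitz's theorem, for small $\eps$ the function $Q$ has exactly one real zero in this window. The zero is simple, it lies at $e+\eps\Delta+o(\eps)$, and the slope there is $-\pi^2b\gamma_e^2+o(1)$. This proves the regularity of $\rho_*$ and (\ref{edges}).

\begin{thebibliography}{99}
\small
\bibitem{Mal} J.~Maldacena, hep-th/9803002; S.-J.~Rey and J.-T.~Yee, hep-th/9803001.
\bibitem{branes} N.~Drukker and B.~Fiol, hep-th/0501109; S.~Yamaguchi, hep-th/0603208; J.~Gomis and F.~Passerini, hep-th/0604007.
\bibitem{HK} S.~Hartnoll and S.~P.~Kumar, hep-th/0605027.
\bibitem{DEG} E.~D'Hoker, J.~Estes and M.~Gutperle, arXiv:0705.1004.
\bibitem{Pestun} V.~Pestun, arXiv:0712.2824.
\bibitem{Okuda} T.~Okuda, \emph{A prediction for bubbling geometries}, arXiv:0708.3393.
\bibitem{OT} T.~Okuda and D.~Trancanelli, \emph{Spectral curves, emergent geometry, and bubbling solutions for Wilson loops}, arXiv:0806.4191.
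\bibitem{oneN} X.~Chen-Lin, arXiv:1610.02914; J.~Gordon, arXiv:1708.05778.
\bibitem{CMZ} L.~Chen, V.~Mishnyakov and K.~Zarembo, \emph{Giant Wilson loops from Fredholm determinants}, arXiv:2610.20493.
\bibitem{BRZ} A.~Buchel, J.~Russo and K.~Zarembo, arXiv:1301.1597.
\bibitem{CGZ} X.~Chen-Lin, J.~Gordon and K.~Zarembo, \emph{${\cal N}=2^*$ super-Yang-Mills theory at strong coupling}, arXiv:1408.6040.
\bibitem{CZ} X.~Chen-Lin and K.~Zarembo, arXiv:1502.01942; X.~Chen-Lin, A.~Dekel and K.~Zarembo, arXiv:1512.06420.
\bibitem{LPZ} J.~T.~Liu, L.~A.~Pando Zayas and S.~Zhou, \emph{Comments on higher rank Wilson loops in ${\cal N}=2^*$}, arXiv:1708.06288.
\bibitem{ST} E.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer (1997), chapter I.
\bibitem{Hum} J.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, AMS (2008).
\bibitem{BCPW} D.~Binder, S.~Chester, S.~Pufu and Y.~Wang, arXiv:1902.06263.
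\bibitem{CP} S.~Chester and S.~Pufu, arXiv:2003.08412.
\bibitem{sugra} \emph{Completing the leading stringy corrections to type II supergravity}, arXiv:2612.25096, appendix D.
\bibitem{BGK} G.~Borot, A.~Guionnet and K.~Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}, arXiv:1312.6664.
\bibitem{BG} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the multi-cut regime}, arXiv:1303.1045.
\bibitem{Ake} G.~Akemann, hep-th/9606004.
\bibitem{Che} L.~Chekhov, hep-th/0401089.
\bibitem{BKT} M.~Beccaria, G.~Korchemsky and A.~Tseytlin, arXiv:2207.11475.
\bibitem{BE} E.~Basor and T.~Ehrhardt, \emph{Asymptotics of determinants of Bessel operators}, math/0204304.
\bibitem{DKM} P.~Deift, T.~Kriecherbauer and K.~McLaughlin, J.\ Approx.\ Theory {\bf 95} (1998) 388.
\end{thebibliography}

\end{document}
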